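\documentclass{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\eps}{\varepsilon}
\newcommand{\oH}{\overline{H}}

\title{Stochastic homogenization of Hamilton-Jacobi equations in unbounded dynamic environments: the optimal integrability condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

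\begin{abstract}
We study convex Hamilton-Jacobi equations with gradient growth $\gamma>1$ and an unbounded potential that is stationary and ergodic in space and time. The equation may be of first order or contain a local or nonlocal diffusion with constant coefficients. We prove almost sure, locally uniform homogenization when the potential belongs to the Lorentz space $L^{q,q/(d+1)}$, $q=1+d/\gamma$, without any mixing or continuity assumption on it. We also show that no weaker condition on its tail is sufficient. A time-independent version of the counterexample proves that, in dimension $d\geq2$, the moment condition of Armstrong and Tran for static media cannot be extended to its endpoint, as they expected. The proof combines a modulus of continuity that does not depend on the scale with a nonlinear form of the maximal ergodic lemma.
\end{abstract}

\noindent
{\footnotesize \textbf{AMS-Subject Classification}. 35B27, 35F21, 35R60, 49L25, 60K37.}

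\tableofcontents

\section{Introduction}
In this paper we determine how large a random potential can be in the homogenization, as $\eps\to0$, of the (backward) Hamilton-Jacobi equation
\begin{equation}\label{hj}
\begin{cases}
-\partial_tu^\eps-\mathcal I^\eps u^\eps+H\left(Du^\eps,\frac x\eps,\frac t\eps,\omega\right)=0&\text{ in }\R^d\times(-\infty,T)\ ,\\
u^\eps(x,T)=g(x)&\text{ in }\R^d\ .
\end{cases}
\end{equation}
Here $\mathcal I^\eps$ generates a rescaled L\'evy process. The model cases are $0$, $\eps\,\mathrm{tr}(AD^2)$ with a constant matrix $A\geq0$, and $-\eps^{2s-1}(-\Delta)^s$ with $s\in(\frac12,1)$. The Hamiltonian is convex in the gradient, stationary and ergodic in $(x,t)$, and satisfies
\begin{equation}\label{growth}
C^{-1}|p|^\gamma-V(x,t,\omega)\leq H(p,x,t,\omega)\leq C|p|^\gamma+W(x,t,\omega)\ ,\qquad\gamma>1\ .
\end{equation}
The main example is $H=|p|^\gamma-V$ with $V\geq0$ unbounded. We ask for which distributions of $V$ ergodicity alone forces $u^\eps$ to converge, almost surely and locally uniformly, to the solution of a deterministic problem
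\begin{equation}\label{eff}
\begin{cases}
-\partial_t\bar u+\oH(D\bar u)=0&\text{ in }\R^d\times(-\infty,T)\ ,\\
\bar u(x,T)=g(x)&\text{ in }\R^d\ .
\end{cases}
\end{equation}

For time-independent environments, Armstrong and Tran \cite{AT} proved homogenization when a local Lipschitz norm of $V$ has a finite moment of some order larger than $d/\gamma$. They expected the result to fail at the order $d/\gamma$, see the discussion after \cite[Theorem 1]{AT}. For time-dependent environments, the general ergodic results are those of Kosygina and Varadhan \cite{KV} for the Laplacian, of Schwab \cite{Sch} for first order equations, and of Jing, Souganidis and Tran \cite{JST} for degenerate diffusions and $\gamma>2$. All of them take $V$ and $W$ bounded. The method of \cite{AT} uses the metric problem and local Lipschitz bounds, and neither is available for dynamic media, cf \cite[Section 1]{JST}. We are not aware of a locally uniform homogenization theorem for unbounded potentials under space-time ergodicity alone.

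We answer the question completely. Homogenization holds whenever
\begin{equation}\label{V}\tag{V}
\int_1^\infty\Big(\lambda^{q}\,\PP(V>\lambda)\Big)^{\frac1{d+1}}\,\frac{d\lambda}{\lambda}<\infty\ ,\qquad q=1+\frac d\gamma\ ,
\end{equation}
that is, whenever $V\in L^{q,q/(d+1)}(\Omega)$. Conversely, below every tail that violates \eqref{V} there is a Lipschitz, stationary and ergodic potential for which $u^\eps$ is not even locally bounded as $\eps\to0$. Thus $\EE[V^q\log^{d+\eta}(2+V)]<\infty$ is sufficient for any $\eta>0$, by H\"older's inequality, while $\EE V^q<\infty$ is not. The same construction confirms the expectation of \cite{AT} for $d\geq2$.\\

The first step of the proof is a modulus of continuity for $u^\eps$ that is uniform in $\eps$. We obtain it by comparing a controlled process with its translates. This device gives H\"older bounds for equations with $L^q$ right-hand side, through the adjoint equation, in \cite{CG} and, for fractional diffusion, in \cite{G}. In those works the law of the process is regular because of the diffusion, which disappears from \eqref{hj} in the limit. We therefore spread the law by means of the control, averaging over a pencil of curves as is done for first order equations in \cite{CGr}. The shape of the pencil is fitted to the distribution of $V$, and \eqref{V} says that its cost is finite.

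The second step is the convergence for affine data. We do not use the subadditive ergodic theorem. Instead we maximize the value function over the time horizon, as in Garsia's proof \cite{Ga} of the maximal ergodic theorem, and obtain in the limit a subsolution with stationary increments. Such subsolutions are a known tool for lower bounds \cite{KRV,LS2}. The point here is that they can be built at every level below the \emph{upper} limit of the average cost, so that the upper and lower limits must agree.\\

Let us mention some further related works. In static random media, homogenization of convex equations was proved in \cite{S,RT} for first order and in \cite{KRV,LS1} for viscous problems. Unbounded potentials were treated under mixing conditions in \cite{AS} and, for lattice polymers, in \cite{RSY}. For first order equations, the point-to-point action in certain unbounded dynamic potentials is studied in \cite{BD}. Nonlocal equations in random media are considered in \cite{JZ}. H\"older estimates that do not use ellipticity were obtained for superquadratic equations in \cite{CC,CS}. Finally, the Lorentz space $L^{d,1}$ appears in the ergodic theorem for cocycles \cite{BDe} and in stationary first passage percolation \cite{B}. Condition \eqref{V} formally reduces to $L^{d+1,1}$ as $\gamma\to1$.

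\par\smallskip
\textit{Outline}. Section \ref{sec;main} contains the hypotheses and the statements, and Section \ref{sec;prel} some preliminary facts. The continuity estimates are proved in Section \ref{sec;cont}, the homogenization theorem in Section \ref{sec;hom}, and its optimality in Section \ref{sec;opt}.

\section{Assumptions and main results}\label{sec;main}
We fix $d\geq1$ and $\gamma>1$, and write $\gamma'=\gamma/(\gamma-1)$, $z=(x,t)$ and $Q_R=B_R\times(-R,R)$. The environment is a standard Borel probability space $(\Omega,\mathcal F,\PP)$ with a jointly measurable, measure preserving and ergodic action $(\tau_z)_{z\in\R^{d+1}}$. A function $Y$ is stationary if $Y(z,\omega)=Y(0,\tau_z\omega)$. We usually omit $\omega$.

The noise is a L\'evy process $Z$ in $\R^d$, defined on another probability space with expectation $\bE$, such that
\begin{equation}\label{Z}\tag{Z}
\bE|Z_1|<\infty\ ,\qquad \bE Z_1=0\ .
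\end{equation}
We allow $Z\equiv0$. The operator $\mathcal I^\eps$ is the generator of $Z^\eps_t=\eps Z_{t/\eps}$.

The Hamiltonian is $H(p,z)=\sup_v\{-p\cdot v-L(v,z)\}$, where $L$ is Borel measurable, stationary, and
\begin{equation}\label{L}\tag{L}
\Lambda^{-1}|v|^{\gamma'}-W(z)\leq L(v,z)\leq\Lambda|v|^{\gamma'}+V(z)
\end{equation}
for a constant $\Lambda\geq1$ and stationary Borel functions $V,W$ with values in $[0,\infty)$. By Legendre duality this covers all convex Hamiltonians satisfying \eqref{growth}. We set $L^\eps(v,z)=L(v,z/\eps)$, and similarly for $V$ and $W$.

Besides \eqref{V}, we impose the following condition. It holds trivially when $W$ is bounded.
\begin{itemize}
\item[(W)] There are identically distributed random variables $(W_k)_{k\in\Z^{d+1}}$, with a finite range of dependence, such that $W\leq W_k$ on $k+[0,1)^{d+1}$ and $\int_0^\infty\PP(W_0>\lambda)^{\frac1{d+1}}\,d\lambda<\infty$.
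\end{itemize}
Moments alone cannot suffice for $W$. Indeed, if $Z=0$ and $L=|v|^{\gamma'}-W(x)$ with $W$ continuous and unbounded, a path can rest where $W$ is large, and $u^\eps\to-\infty$.

Since the coefficients are only measurable, we define the solution of \eqref{hj} by the control formula. For bounded and regular coefficients this is the usual representation of the viscosity solution, see e.g. \cite{FS}.

\begin{defn}
A \emph{control} on $[t,T]$ is a process $\alpha$, predictable for the augmented filtration of $(Z^\eps_{r-t})_{r\geq t}$, with finite \emph{energy} $\cE(\alpha)=\bE\int_t^T|\alpha_r|^{\gamma'}dr$. Its trajectory from $(x,t)$ is $X_r=x+\int_t^r\alpha+Z^\eps_{r-t}$. For $g$ continuous with at most linear growth we set
\begin{equation}\label{value}
u^\eps(x,t)=S^\eps_{t,T}g(x):=\inf_\alpha\bE\left[\int_t^TL^\eps(\alpha_r,X_r,r)\,dr+g(X_T)\right].
\end{equation}
A control is \emph{$\eta$-optimal} if its cost exceeds the infimum by at most $\eta$.
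\end{defn}

Our first result is a continuity estimate that holds uniformly in the scale.
\begin{thm}\label{equi}
Assume \eqref{Z}, \eqref{V} and \eqref{L} with $W=0$. For almost every $\omega$ and all $K,\ell\geq1$, the functions \eqref{value} with $\eps\in(0,1]$, $|T|\leq K$ and $\mathrm{Lip}(g)\leq\ell$ have a common modulus of continuity on $\{|x|\leq K,\ -K\leq t\leq T\}$.
\end{thm}

The main result is the following.
\begin{thm}\label{main}
Assume \eqref{Z}, \eqref{L}, \eqref{V} and (W). There are a deterministic convex function $\oH$, with $C^{-1}|p|^\gamma-C\leq\oH(p)\leq C(|p|^\gamma+1)$, and an event of probability one on which, for every $T\in\R$ and every uniformly continuous $g$,
\[
u^\eps\to\bar u\quad\text{ locally uniformly in }\R^d\times(-\infty,T]\ .
\]
Here $\bar u$ is the viscosity solution of \eqref{eff}. With $\overline L(v)=\sup_p\{-p\cdot v-\oH(p)\}$, it is given by
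\[
\bar u(x,t)=\min_{v\in\R^d}\left\{g(x+(T-t)v)+(T-t)\overline L(v)\right\}.
\]
\end{thm}

The next theorem shows that \eqref{V} cannot be weakened. It also covers static media.
\begin{thm}\label{sharp}
Assume \eqref{Z}, and let the pair $(D,q)$ be either
\[
\text{(A)}\quad D=d+1\ ,\ q=1+\frac d\gamma\ ,\qquad\text{ or }\qquad\text{(B)}\quad D=d\ ,\ q=\frac d\gamma\ .
\]
Let $P:[0,\infty)\to[0,1]$ be nonincreasing, with $\int_1^\infty(\lambda^qP(\lambda))^{1/D}\frac{d\lambda}\lambda=\infty$. Then there is a stationary ergodic $1$-Lipschitz potential $V\geq0$, independent of time in case (B), with the following properties.
\begin{itemize}
\item[(i)] $\PP(V>\lambda)\leq P(\lambda)$ for all $\lambda\geq0$.
\item[(ii)] For $L=|v|^{\gamma'}+V$ and $g=0$, almost surely $\limsup_{\eps\to0}\sup_Ou^\eps=\infty$ for every nonempty open set $O\subset\R^d\times(-\infty,T)$.
\end{itemize}
\end{thm}

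If $D\geq2$, the choice $P(\lambda)=\lambda^{-q}(\log\lambda)^{-D}$ for large $\lambda$ gives a counterexample with $\EE V^q<\infty$. In case (B) it satisfies $\EE\|V\|_{C^{0,1}(B_1)}^{d/\gamma}<\infty$, which is the endpoint left open in \cite{AT}.

Theorem \ref{main} also applies to diffusions whose drift is unbounded in both space and time, such as smooth Gaussian fields with compactly supported covariance.
\begin{cor}\label{ldp}
Let $b$ be a stationary, locally Lipschitz vector field such that $W=|b|^2$ satisfies (W). Let $dY_t=b(Y_t,t)\,dt+dB_t$, $Y_0=0$, where $B$ is a Brownian motion. For almost every environment, $Y_T/T$ satisfies a large deviation principle with speed $T$ and a deterministic convex rate function.
\end{cor}

\section{Preliminary results}\label{sec;prel}
From now until Section \ref{sec;signed} we assume \eqref{Z}, \eqref{V} and \eqref{L} with $W=0$. In particular $L\geq0$. We always take $\eps\in(0,1]$.

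\subsection{The control problem}
The process $Z$ is the sum of a square integrable martingale and of the compensated sum of its jumps larger than a given size. Taking this size large and using Doob's inequality, we find for every $\eta>0$
\begin{equation}\label{noise}
\bE\sup_{r\leq\delta}|Z^\eps_r|\leq\eta\delta+C_\eta\sqrt{\eps\delta}\qquad\text{ for all }\delta>0\ .
\end{equation}
In particular, the left-hand side vanishes as $\eps\to0$. If $\mathrm{Lip}(g)\leq\ell$, Young's inequality shows that the cost of a control $\alpha$ in \eqref{value} is at least
\begin{equation}\label{coerc}
g(x)+\frac1{2\Lambda}\cE(\alpha)-C_\ell(T-t)-\ell\,\bE|Z^\eps_{T-t}|\ ,
\end{equation}
where $C_\ell$ depends only on $\ell,\Lambda,\gamma$.

We use two standard facts. First, controls form a separable Banach space and the cost is a Borel function of the control, the starting point and $\omega$. Hence value functions are universally measurable and admit universally measurable $\eta$-optimal selections \cite[Propositions 7.47 and 7.50]{BS}. Second, for Lipschitz $g$ we have the dynamic programming principle
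\begin{equation}\label{dpp}
S^\eps_{t,T}g=S^\eps_{t,t'}\big(S^\eps_{t',T}g\big)\ ,\qquad t\leq t'\leq T\ .
\end{equation}
One inequality follows by conditioning on the noise up to time $t'$, and the other by concatenating with an $\eta$-optimal selection. Before using \eqref{dpp} we will prove that $S^\eps_{t',T}g$ is continuous with linear growth, and that $1$-optimal controls from a point $y$ have energy $O(1+|y|)$. Thus the concatenation has finite energy.

\subsection{A Young-type inequality}
Condition \eqref{V} is used only through the next lemma.
\begin{lemma}\label{young}
There are a bounded, increasing (in the wide sense), absolutely continuous function $\psi$ on $[0,\infty)$ that vanishes only at $0$, a positive function $a\in L^1_{loc}([0,\infty))$, and a Borel function $\Phi\geq0$, such that $|\psi'|^{\gamma'}\leq a$, $\EE\Phi(V)<\infty$ and
\begin{equation}\label{yineq}
\lambda\leq a(r)+\psi(r)^d\,\Phi(\lambda)\qquad\text{ for all }\lambda\geq0\ ,\ r>0\ .
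\end{equation}
In particular $\EE V<\infty$.
\end{lemma}
\begin{proof}
For $j\geq0$ let $P_j=\PP(V>2^j)$ and
\[
e_j=(2^{jq}P_j)^{\frac1{d+1}}+2^{-j}\ ,\qquad t_j=2^{-j}e_j\ ,\qquad w_j=2^{-j/\gamma}e_j\ ,\qquad r_j=\sum_{i\geq j}t_i\ .
\]
Then $\sum e_j<\infty$ by \eqref{V}, and $P_j\leq t_jw_j^d$. On $(r_{j+1},r_j]$ set $\psi'=w_j/t_j=2^{j/\gamma'}$ and $a=2^{j+1}$. On $(r_0,\infty)$ set $\psi'=0$ and $a=2$. Thus $\int_0^{r_0}a=2\sum e_j$ and $\sup\psi=\sum w_j$ are finite.

Let $\Phi=0$ on $[0,2]$ and $\Phi=2^{i+1}w_i^{-d}$ on $(2^i,2^{i+1}]$, $i\geq1$. Then
\[
\EE\Phi(V)\leq\sum_i2^{i+1}w_i^{-d}P_i\leq2\sum_ie_i\ .
\]
If $\lambda\in(2^i,2^{i+1}]$ and $\lambda>a(r)$, then $r>r_i$. Hence $\psi(r)\geq w_i$ and $\psi(r)^d\Phi(\lambda)\geq2^{i+1}\geq\lambda$.
\end{proof}

\subsection{Random fields with stationary increments}
We recall the ergodic theorem and Wiener's maximal inequality \cite{JKO,Kr}. If $Y$ is stationary and integrable, then almost surely $Y(\cdot/\eps)\rightharpoonup\EE Y$ weakly in $L^1_{loc}(\R^{d+1})$. Moreover, $\PP(\sup_{R>0}\fint_{Q_R}|Y|>\lambda)\leq C\,\EE|Y|/\lambda$. The following consequence is classical, and we include the short proof.
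\begin{lemma}\label{cocycle}
Let $F$ be a jointly measurable field with $\sup_{|z|\leq1}\EE|F(z)|\leq B$. Assume that for all $z,z'$ we have $F(z+z',\omega)=F(z,\omega)+F(z',\tau_z\omega)$ almost surely. Then $z\mapsto\EE F(z)$ is linear, and
\begin{itemize}
\item[(i)] $\PP\big(\sup_{R\geq1}R^{-1}\fint_{Q_R}|F|>\lambda\big)\leq C(d)B/\lambda$;
\item[(ii)] $R^{-1}\fint_{Q_R}|F-\EE F|\to0$ almost surely as $R\to\infty$.
\end{itemize}
\end{lemma}
\begin{proof}
The mean is additive and locally bounded, hence linear. Let $\tilde F$ be the convolution of $F$ with a fixed mollifier. By Fubini's theorem, $\tilde F-F$ and the space-time gradient $\nabla\tilde F$ agree a.e. with stationary fields of $L^1(\PP)$ norm at most $CB$. Poincar\'e's inequality and a comparison of the averages over $Q_R,Q_{R/2},\dots$ give, for $R\geq1$,
\[
\fint_{Q_R}|\tilde F|\leq\fint_{Q_1}|\tilde F|+CR\sup_{\rho\geq1}\fint_{Q_\rho}|\nabla\tilde F|\ .
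\]
Thus (i) follows from the maximal inequality.

For (ii) we may assume $\EE F=0$, so that $\EE\nabla\tilde F=0$. The gradients of $R^{-1}\tilde F(R\,\cdot)$ then tend weakly to zero in $L^1(Q_1)$. By Rellich's theorem, the mean oscillation of $\tilde F$ on $Q_R$ is $o(R)$. The same dyadic comparison shows that its average on $Q_R$ is $o(R)$. Finally, $\fint_{Q_R}|\tilde F-F|$ remains bounded.
\end{proof}

\section{Uniform continuity estimates}\label{sec;cont}
Let $G=\Phi(V)$ and $G^\eps=G(\cdot/\eps)$. Let $\Omega_0$ be the set where $\fint_{Q_R}(G-n)_+\to\EE(G-n)_+$ as $R\to\infty$, for all integers $n\geq0$. This set is invariant under translations and has probability one. On $\Omega_0$,
\begin{equation}\label{Nn}
N_n:=\sup_{R\geq1}\fint_{Q_R}(G-n)_+\quad\text{ is finite and tends to $0$ as }n\to\infty\ .
\end{equation}
Indeed, for large $R$ the averages are small as soon as $\EE(G-n)_+$ is, and for bounded $R$ one uses dominated convergence. By scaling, $\fint_{Q_R}(G^\eps-n)_+\leq N_n$ for all $R\geq1$.

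In this section $\omega\in\Omega_0$ is fixed. Constants may depend on $\omega$, but never on $\eps$. We define
\[
\varpi(\delta)=\delta+\sqrt\delta+\int_0^\delta a+\inf_{n\geq0}(n\delta+N_n)\ .
\]
This function is nondecreasing and $\varpi(0+)=0$.

\subsection{Avoiding the peaks of the potential}
Any adapted path can be cheaply perturbed, keeping its endpoints, so that it collects little potential.
\begin{prop}\label{avoid}
There is a constant $C$ with the following property. Let $K\geq1$, $|x|\leq K$, $-K\leq t<t'\leq K$ and $\delta=t'-t$. Let $\xi$ be an adapted c\`adl\`ag process on $[t,t']$ such that $\xi^*=\sup_r|\xi_r-x|$ is integrable. Then there is a control $\beta$ with $\int_t^{t'}\beta=0$ and
\[
\bE\int_t^{t'}\left[|\beta_r|^{\gamma'}+V^\eps\Big(\xi_r+\int_t^r\beta\,,\,r\Big)\right]dr\leq CK\varpi(\delta/K)+C\,\bE\xi^*\ .
\]
\end{prop}
\begin{proof}
For $k\geq0$ let $R_k=2^kK$. Define the stopping times $\sigma_0=t$ and $\sigma_{k+1}=\inf\{r\geq t:|\xi_r-x|>R_k\}\wedge t'$, and set
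\[
d_k(r)=\big(\min\{r-\sigma_k,t'-r\}\big)_+\ ,\qquad\psi_k(r)=R_k\,\psi\big(d_k(r)/R_k\big)\ .
\]
The process $\psi_k$ is adapted and absolutely continuous, and it vanishes for $r\leq\sigma_k$ and at $r=t'$. Call $k\geq1$ \emph{active} if $\sigma_k<t'$. This forces $R_{k-1}<\xi^*$, so that
\begin{equation}\label{active}
\sum_{k\text{ active}}R_k+\Big(\sum_{k\text{ active}}R_k^{1/\gamma'}\Big)^{\gamma'}\leq C\xi^*\ .
\end{equation}
Given a sequence $\zeta=(\zeta_k)_{k\geq0}$ in $B_1$, let $\beta=\sum_k\psi_k'\zeta_k$. The sum is almost surely finite and $\int_t^{t'}\beta=0$. By Lemma \ref{young},
\begin{equation}\label{tent}
\int_t^{t'}|\psi_k'|^{\gamma'}dr\leq\int_{\sigma_k}^{t'}a(d_k/R_k)\,dr\leq2R_k\int_0^{\delta/R_k}a\ .
\end{equation}
Since $\delta\leq2K$, Minkowski's inequality and \eqref{active} give $\int_t^{t'}|\beta|^{\gamma'}\leq CK\varpi(\delta/K)+C\xi^*$ for every $\zeta$.

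We now let the $\zeta_k$ be independent and uniform in $B_1$, and average over them with the noise held fixed. For $\sigma_k<r<\sigma_{k+1}$ the perturbed position is $\xi_r+\sum_{i\leq k}\psi_i(r)\zeta_i$. It lies in $B_{\kappa R_k}$, where $\kappa=2+2\sup\psi$. As a function of $\zeta_k$ alone, it is uniformly distributed on a ball of radius $R_k\psi(d_k/R_k)$. By \eqref{yineq}, the average of $V^\eps$ at this position is at most
\[
a(d_k/R_k)+\frac1{|B_1|R_k^d}\int_{B_{\kappa R_k}}G^\eps(y,r)\,dy\ .
\]
Integrate over $(\sigma_k,\sigma_{k+1})$ and use \eqref{tent} and \eqref{Nn}. An active index contributes at most $C(1+N_0)R_k$. For $k=0$ we write $G^\eps\leq n+(G^\eps-n)_+$, and bound the contribution by $2K\int_0^{\delta/K}a+C(n\delta+KN_n)$ for every $n$. By \eqref{active}, the desired inequality holds on average over $\zeta$. Hence it holds for some deterministic $\zeta$.
\end{proof}

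\begin{lemma}\label{bounds}
Let $K\geq1$, $|x|\leq K$, $-K\leq t<T\leq K$ and $\delta=T-t$.
\begin{itemize}
\item[(i)] For every $w\in\R^d$ with $|w|\leq\delta$ there is a control from $(x,t)$ with $\int_t^T\alpha=w$ and $\bE\int_t^TL^\eps\leq CK\varpi(\delta/K)$.
\item[(ii)] If $\mathrm{Lip}(g)\leq\ell$, then $|S^\eps_{t,T}g(x)-g(x)|\leq CK\varpi(\delta/K)$, and every $1$-optimal control has energy at most $CK$.
\end{itemize}
The constants do not depend on $K$. In (ii) they depend on $\ell$.
\end{lemma}
\begin{proof}
For (i), apply Proposition \ref{avoid} to $\xi_r=x+\frac{r-t}\delta w+Z^\eps_{r-t}$, take $\alpha=w/\delta+\beta$, and use \eqref{L} and \eqref{noise}. The upper bound in (ii) follows from (i) with $w=0$. The lower bound and the energy bound then follow from \eqref{coerc}.
\end{proof}
In particular, for Lipschitz $g$ we have the global bound
\begin{equation}\label{linear}
|S^\eps_{t,T}g(x)-g(x)|\leq C(1+|x|+|t|+|T|)\ .
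\end{equation}

\subsection{Equicontinuity}
\begin{proof}[Proof of Theorem \ref{equi}]
Here constants may also depend on $K$ and $\ell$.

\textit{Step 1. Continuity in space}. Let $|x|,|y|\leq K$, let $M\geq2$ be an integer and let $\delta_0\in(0,1)$. If $T-t<\delta_0$, Lemma \ref{bounds} gives $|u^\eps(y,t)-u^\eps(x,t)|\leq\ell|x-y|+C\varpi(\delta_0)$.

Otherwise, let $\alpha$ be $\eta$-optimal from $(x,t)$, with $\eta\leq1$ and trajectory $X$. We have $\cE(\alpha)\leq C$. Hence one of the numbers $\delta=M^{-j}\delta_0$, $0\leq j<M$, satisfies
\[
\bE\int_{t+\delta/M}^{t+\delta}|\alpha_r|^{\gamma'}dr\leq\frac CM\ .
\]
The energy spent before time $t+\delta/M$ need not be small, so we slow down that part of the control. For $0<r\leq\delta$ set
\[
\tilde\alpha_{t+r}=\frac1M\,\alpha_{t+r/M}+\alpha_{t+r}\mathbf 1_{\{r>\delta/M\}}+\frac{x-y}\delta\ .
\]
This process is predictable. Its trajectory $\xi$ from $(y,t)$, driven by the same noise, satisfies $\xi_{t+\delta}=X_{t+\delta}$. Moreover,
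\[
\cE(\tilde\alpha)\leq C\left(M^{1-\gamma'}+M^{-1}+\frac{|x-y|^{\gamma'}}{\delta^{\gamma'-1}}\right),\qquad\bE\sup_r|\xi_r-y|\leq C\delta^{1/\gamma}+|x-y|+C\varpi(\delta)\ .
\]
Let $\beta$ be given by Proposition \ref{avoid} for $\xi$. Starting from $(y,t)$, use $\tilde\alpha+\beta$ up to time $t+\delta$ and $\alpha$ afterwards. The resulting trajectory coincides with $X$ after time $t+\delta$. Since $L\geq0$ and $\eta$ is arbitrary,
\[
u^\eps(y,t)-u^\eps(x,t)\leq C\left(M^{1-\gamma'}+M^{-1}+\delta_0^{1/\gamma}+\varpi(\delta_0)+|x-y|+\frac{|x-y|^{\gamma'}}{(M^{-M}\delta_0)^{\gamma'-1}}\right).
\]
We choose $M$ large, $\delta_0$ small, and then $|x-y|$ small. This gives a common modulus in $x$.

\textit{Step 2. Continuity in time}. Let $-K\leq t<t'\leq T$, $|x|\leq K$ and $\eta>0$. By Step 1, applied with $K+1$, and by \eqref{linear}, there is $B=B(\eta)$ such that
\[
|u^\eps(y,t')-u^\eps(x,t')|\leq\eta+B|y-x|\qquad\text{ for all }y\in\R^d\ .
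\]
We use \eqref{dpp}, the monotonicity of $S^\eps_{t,t'}$, and Lemma \ref{bounds} for the data $\pm B|\cdot-x|$. This gives $|u^\eps(x,t)-u^\eps(x,t')|\leq\eta+C(\eta)\varpi(t'-t)$.
\end{proof}

\section{Homogenization}\label{sec;hom}
For $p\in\R^d$ and $\omega\in\Omega_0$ define
\[
h_p^\eps(x,t;T)=\inf_\alpha\bE\int_t^T\big[L^\eps(\alpha_r,X_r,r)+p\cdot\alpha_r\big]\,dr\ ,\qquad h_p=h_p^1\ .
\]
Since $Z$ is centered, $h_p^\eps+p\cdot x$ is the value function \eqref{value} for $g(x)=p\cdot x$. We also have
\begin{equation}\label{scal}
h_p^\eps(z;T,\omega)=\eps\,h_p\big(0;(T-t)/\eps,\tau_{z/\eps}\omega\big)\ ,\qquad z=(x,t)\ .
\end{equation}

\subsection{A sup-norm estimate for subsolutions}
Fix $p\in\R^d$ and $c\in\R$, take $\eps=1$, and put $\cL(v,z)=L(v,z)+p\cdot v-c$. We call a Borel function $F:\R^d\times[0,\infty)\to[-\infty,\infty)$ a \emph{subsolution} if $F_+$ has at most linear growth and
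\begin{equation}\label{sub}
F(x,t)\leq\bE\int_t^{t'}\cL_+(\alpha_r,X_r,r)\,dr+\bE F(X_{t'},t')
\end{equation}
for all $0\leq t<t'$, all $x$ and all controls from $(x,t)$. With $Q_\rho^+=\overline B_\rho\times[0,\rho]$, let
\[
\cM(R)=\sup_{\rho\geq R}\frac1\rho\sup_{Q_\rho^+}F_+\ ,\qquad\cJ(R)=\sup_{\rho\geq R}\frac1\rho\fint_{Q_\rho^+}F_+\ .
\]
\begin{lemma}\label{sup}
Let $\omega\in\Omega_0$. There are $R_0\geq1$ and $C$, independent of $F$, such that every subsolution satisfies
\[
\cM(R)\leq C\varpi(\delta)+C\delta^{-d-1}\cJ(R)\qquad\text{ for all }R\geq R_0\ ,\ \delta\in(0,1)\ .
\]
\end{lemma}
\begin{proof}
By \eqref{noise} we can choose $R_0$ so that $\bE|Z_s|\leq\rho/6$ whenever $\rho\geq R_0$ and $s\leq2\rho$. Let $\rho\geq R$, $(x,t)\in Q_\rho^+$ and $|w|\leq\delta\rho\leq s\leq2\delta\rho$. Insert in \eqref{sub} the control of Lemma \ref{bounds}-(i) on $[t,t+s]$, with $K=3\rho$. Since $\cL_+\leq C(L+1)$,
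\[
F(x,t)\leq C\rho\,\varpi(\delta)+\bE F_+(x+w+Z_s,t+s)\ .
\]
We average over $w$ and $s$. On $\{|Z_s|\leq\rho\}$ the last point lies in $Q_{3\rho}^+$, so this event contributes at most $C\delta^{-d-1}\rho\,\cJ(R)$. On $\{|Z_s|>\rho\}$ the point lies in $Q^+_{3|Z_s|}$, so this event contributes at most $3\cM(R)\sup_s\bE|Z_s|\leq\frac12\rho\,\cM(R)$. Divide by $\rho$ and take the supremum. The term $\frac12\cM(R)$ is finite and can be absorbed.
\end{proof}

\subsection{Affine data}
\begin{prop}\label{cell}
For every $p$ there is a number $\oH(p)$ such that $h_p(0;T)/T\to-\oH(p)$ almost surely as $T\to\infty$.
\end{prop}
\begin{proof}
We drop the index $p$. By \eqref{linear}, $\lambda^+=\limsup_{T\to\infty}h(0;T)/T$ is finite. Theorem \ref{equi} with $\eps=1/T$ gives $h(z;T)-h(0;T)=o(T)$ for each $z$. Hence $\lambda^+$ is invariant under translations, and thus almost surely constant. Fix $c<\lambda^+$. It is enough to show that $\liminf_{T\to\infty}h(0;T)/T\geq c$ almost surely.

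\textit{Step 1. Maximal functions}. For $n\geq1$ let
\[
f_n(x,t)=\sup_{t\leq T<t+n}\big\{h(x,t;T)-c(T-t)\big\}\geq0\ .
\]
This function is stationary, and $f_n(0)\to\infty$ almost surely because $c<\lambda^+$. Since $L+p\cdot v\geq-C$, the map $T\mapsto h(x,t;T)+CT$ is nondecreasing. The supremum can therefore be restricted to rational $T$, so $f_n$ is jointly measurable and Borel in $(x,t)$. It has linear growth by \eqref{linear}. The zero control gives $\EE f_n\leq n(\EE V+|c|)$.

Consider a control from $(x,t)$ on $[t,t']$. In the supremum defining $f_n(x,t)$, the terms with $T\leq t'$ are at most $\bE\int_t^{t'}\cL_+$. By \eqref{dpp}, the terms with $T\geq t'$ are at most $\bE\int_t^{t'}\cL+\bE f_n(X_{t'},t')$. Thus $f_n$ is a subsolution. Moreover,
\begin{equation}\label{exact}
f_n(x,t)\leq\bE\int_t^{t'}\cL+\bE f_n(X_{t'},t')\qquad\text{ as soon as }\quad f_n(x,t)>\bE\int_t^{t'}\cL_+\ .
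\end{equation}

\textit{Step 2. Bounds on the increments}. In this step constants are deterministic and independent of $n$. For $s>0$ set
\[
Y_n(x,y,s)=\bE f_n(x+y+Z_s,s)-f_n(x,0)\ .
\]
By stationarity, $\EE Y_n=0$. By \eqref{sub} with the constant control $y/s$,
\begin{equation}\label{lower}
Y_n\geq-\Theta\ ,\qquad\text{ where $\Theta\geq0$ does not depend on $n$ and }\EE\Theta\leq Cs\big(1+|y/s|^{\gamma'}\big)\ .
\end{equation}
Hence $\EE|Y_n|\leq Cs$ if $|y|\leq s$. Now $f_n(y,0)-f_n(0)=Y_n(0,y,s)-Y_n(y,0,s)$, and the choice $s=|y|$ gives $\EE|f_n(y,0)-f_n(0)|\leq C|y|$. Together with the bound on $Y_n(0,0,s)$, this yields $\EE|f_n(0,s)-f_n(0)|\leq C(s+\bE|Z_s|)$. By \eqref{noise} and stationarity,
\begin{equation}\label{incr}
\EE|f_n(z)-f_n(z')|\leq C\big(|z-z'|+|z-z'|^{1/2}\big)\ .
\end{equation}

\textit{Step 3. The limit field}. Koml\'os' theorem \cite{Ko} states that a bounded sequence in $L^1$ of a finite measure has a subsequence whose Ces\`aro means converge a.e. to an integrable function. We apply it with the measure $e^{-|z|}dz\otimes\PP$. We find $n_i\to\infty$ such that
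\[
F_k=\frac1k\sum_{i=1}^k\big(f_{n_i}-f_{n_i}(0)\big)
\]
converges for a.e. $(z,\omega)$. Each $F_k$ is a subsolution, and $F_k(z+z',\omega)=F_k(z,\omega)+F_k(z',\tau_z\omega)$. The set of those $z$ for which $F_k(z)$ converges almost surely has full measure and is closed under addition. It is therefore all of $\R^{d+1}$. Let $F$ be the limit, set equal to zero where it does not exist. By Fatou's lemma, $F$ satisfies \eqref{incr}, and Lemma \ref{cocycle} applies to it.

We claim that
\begin{equation}\label{sign}
\EE F(y,s)\leq0\qquad\text{ for all }y\in\R^d\ ,\ s>0\ .
\end{equation}
First, $\bE F_k(y+Z_s,s)\to\bE F(y+Z_s,s)$ in $\PP$-probability. Indeed, this is clear if $Z_s$ is replaced by a random variable $Z'$ with finitely many values. By \eqref{incr}, the replacement causes an error in $L^1(\PP)$ that tends to zero with $\bE|Z_s-Z'|$, uniformly in $k$. Next, the variables $\bE F_k(y+Z_s,s)$ have mean zero and are bounded below by $-\Theta$, by \eqref{lower}. Fatou's lemma gives $\EE\,\bE F(y+Z_s,s)\leq0$. This is \eqref{sign}, because $\EE F$ is linear and $\bE Z_s=0$.

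\textit{Step 4. Conclusion}. By \eqref{incr}, Lemma \ref{cocycle}-(i) and Fatou's lemma, almost surely
\[
\liminf_{k\to\infty}\ \sup_{R\geq1}\frac1R\fint_{Q_R}|F_k|<\infty\ .
\]
Fix $\omega\in\Omega_0$ for which this holds, $f_n(0)\to\infty$, $F_k\to F$ a.e., and $F$ satisfies Lemma \ref{cocycle}-(ii). By Lemma \ref{sup}, along a subsequence we have $F_k(z)\leq C(1+|z|)$ on $\{t\geq0\}$, with $C$ independent of $k$. Let $F^*$ be the pointwise upper limit along this subsequence. The uniform bound allows us to use Fatou's lemma in \eqref{sub}, so $F^*$ is a subsolution.

By \eqref{sign}, $F^*_+\leq|F-\EE F|$ a.e. on $\{t\geq0\}$. Hence $\cJ(R)\to0$ for $F^*$ as $R\to\infty$. Lemma \ref{sup} then gives $\cM(R)\to0$, since $\delta$ is arbitrary.

Let $T\geq1$ and let $\alpha$ be $1$-optimal for $h(0;T)$. Then $\bE|X_T|\leq CT$, by Lemma \ref{bounds} and \eqref{noise}. Since $f_n(0)\to\infty$, inequality \eqref{exact} holds for this control for all but finitely many $n$. We take Ces\`aro means and then the upper limit along the subsequence. This gives
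\[
0\leq h(0;T)+1-cT+\bE F^*(X_T,T)\leq h(0;T)+1-cT+\cM(T)\,\bE\big(T+|X_T|\big)\ .
\]
The last term is $o(T)$, so $\liminf h(0;T)/T\geq c$.
\end{proof}

The function $\oH$ is convex, because $h_p$ is concave in $p$. By \eqref{L}, with constant controls and Fatou's lemma for the second inequality,
\[
\inf_v\big\{\Lambda^{-1}|v|^{\gamma'}+p\cdot v\big\}\leq-\oH(p)\leq\inf_v\big\{\Lambda|v|^{\gamma'}+p\cdot v\big\}+\EE V\ .
\]
Thus $\oH$ has the growth stated in Theorem \ref{main}. We next move the starting point by the usual combination of Egorov's theorem and the ergodic theorem, cf \cite{KRV,JST}.

\begin{cor}\label{affine}
There is an event $\Omega_1\subset\Omega_0$ of probability one on which $h_p^\eps(x,t;T)\to-(T-t)\oH(p)$ for all $p$, $x$ and $t<T$.
\end{cor}
\begin{proof}
Fix a rational $p$ and a rational $\eta>0$. For $S_0$ large, the event
\[
E=\big\{|h_p(0;S)+S\oH(p)|\leq\eta S\ \text{ for all }S\geq S_0\big\}
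\]
has positive probability. Apply the ergodic theorem to $\mathbf 1_E$. Almost surely, every ball of $\R^{d+1}$ contains, for all small $\eps$, a point $z_\eps=(x_\eps,t_\eps)$ with $\tau_{z_\eps/\eps}\omega\in E$. Take a small ball centered at $(x,t)$. By \eqref{scal}, for small $\eps$,
\[
|h_p^\eps(z_\eps;T)+(T-t_\eps)\oH(p)|\leq\eta(T-t_\eps)\ .
\]
We let the radius and $\eta$ tend to zero and use Theorem \ref{equi}. This proves the claim for rational $p$. It extends to all $p$ by concavity.
\end{proof}

\subsection{General data}
The passage from affine to general data is well known for bounded coefficients, see \cite{DK}. We give a direct argument that only needs \eqref{linear} and Theorem \ref{equi}.

\begin{proof}[Proof of Theorem \ref{main} for $W=0$]
Fix $\omega\in\Omega_1$. Both $u^\eps$ and $\bar u$ depend on $g$ in a nonexpansive way for the sup-norm, so we may assume that $g$ is Lipschitz. By Theorem \ref{equi}, it suffices to identify any locally uniform limit $u$ of a subsequence of $u^\eps$. Below, $o(1)$ refers to $\eps\to0$.

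We first note that
\begin{equation}\label{strip}
|u(x,t)-g(x)|\leq C(T-t)\qquad\text{ for all }x\in\R^d\ ,\ t\leq T\ .
\end{equation}
The lower bound follows from \eqref{coerc} and \eqref{noise}. For the upper bound, use an $\eps$-optimal control for $h_0^\eps(x,t;T)$. Its running cost and its energy are at most $C(T-t)+o(1)$, by Corollary \ref{affine}.

Next, fix $(x,t)$, $p$ and $B>0$. Let $\theta(r)=\min\{r^2,r\}$, $\mu=\min\{2,\gamma'\}>1$, and
\[
g_\pm(y)=p\cdot(y-x)\pm B\,\theta(|y-x|)\ .
\]
We claim that, for $\delta\leq1$,
\begin{equation}\label{consist}
\limsup_{\eps\to0}\big|S^\eps_{t,t+\delta}g_\pm(x)+\delta\oH(p)\big|\leq C\delta^\mu\ .
\end{equation}
We have $S^\eps_{t,t+\delta}g_-(x)\leq h_p^\eps(x,t;t+\delta)\leq S^\eps_{t,t+\delta}g_+(x)$. By \eqref{coerc} and Corollary \ref{affine}, an $\eps$-optimal control for either of the first two quantities has energy at most $C\delta+o(1)$. By H\"older's inequality it satisfies $\bE|\int\alpha|^{\gamma'}\leq C\delta^{\gamma'}+o(1)$. Since $\theta$ is Lipschitz and $\theta(r)\leq r^\mu$, we get from \eqref{noise}
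\[
\bE\,\theta(|X_{t+\delta}-x|)\leq C\delta^\mu+o(1)\ .
\]
Using these controls in the next problem of the chain, we see that the three quantities differ by at most $C\delta^\mu+o(1)$. This proves \eqref{consist}.

Now let $\varphi$ be smooth, let $u-\varphi$ have a local maximum at $(x,t)$ with $t<T$, and let $p=D\varphi(x,t)$. If $B$ is large, then for all small $\delta$ and all $y\in\R^d$, along the subsequence,
\[
u^\eps(y,t+\delta)\leq u(x,t)+\delta\,\partial_t\varphi(x,t)+B\delta^2+g_+(y)+o(1)\ .
\]
For $y$ near $x$ this follows from Taylor's formula and uniform convergence. For the other $y$ it follows from \eqref{linear}. We apply $S^\eps_{t,t+\delta}$, use \eqref{dpp} and \eqref{consist}, and let $\eps\to0$ and then $\delta\to0$. The result is $-\partial_t\varphi+\oH(D\varphi)\leq0$ at $(x,t)$. At a local minimum, the same argument with $g_-$ gives the opposite inequality.

Thus $u$ is a continuous viscosity solution of \eqref{eff}. The solution $\bar u$ is Lipschitz, and $u-\bar u$ is bounded on bounded time intervals by \eqref{strip}. The comparison principle gives $u=\bar u$.
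\end{proof}

\subsection{Lagrangians unbounded from below}\label{sec;signed}
We use the following theorem of Martin \cite{M}. Let $(Y_k)_{k\in\Z^{d+1}}$ be i.i.d. and nonnegative, and let $N(n)$ be the maximum of $\sum_{k\in\Gamma}Y_k$ over the connected sets $\Gamma\ni0$ with $n$ elements. Then, almost surely,
\[
\limsup_{n\to\infty}\frac{N(n)}n\leq C(d)\int_0^\infty\PP(Y_0>\lambda)^{\frac1{d+1}}\,d\lambda\ .
\]

\begin{proof}[Proof of Theorem \ref{main} in the general case]
Split $\Z^{d+1}$ into the cosets of $r\Z^{d+1}$, where the integer $r$ exceeds the range of dependence in (W). On each coset the $W_k$ are i.i.d., and the map $k\mapsto\lfloor k/r\rfloor$ sends connected sets to connected sets. Apply Martin's theorem to $(W_k-m)_+$ on each coset. We obtain deterministic numbers $\eta_m\to0$ such that, almost surely, for every integer $m\geq1$,
\[
\sum_{k\in\Gamma}(W_k-m)_+\leq\eta_m|\Gamma|+C_m(\omega)\qquad\text{ for all finite connected }\Gamma\ni0\ .
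\]

Consider a trajectory with $\eps=1$ and $|x|,|t|,|T|\leq K$, where $K\geq1$. In each time slab $[j,j+1)$ select a visited unit cube on which $W_k$ is largest. These cubes are distinct. Join the first one to the origin, and consecutive ones to each other, by lattice paths. The resulting set has $|\Gamma|\leq C(K+\sum_jO_j)$, where $O_j$ is the oscillation of $X$ on $[j,j+1]\cap[t,T]$. By \eqref{noise}, $\bE\sum_jO_j\leq\bE\int|\alpha|+CK$. After rescaling we obtain, for every $\eps\leq1$ and every control,
\begin{equation}\label{animal}
\bE\int_t^T(W^\eps-m)_+(X_r,r)\,dr\leq C\eta_m\Big(K+\bE\int_t^T|\alpha_r|\,dr\Big)+\eps\,C_m(\omega)\ ,
\end{equation}
with $C$ deterministic. In particular, the cost in \eqref{value} is well defined.

Let $L_m=\max\{L,\Lambda^{-1}|v|^{\gamma'}-m\}$, and let $u_m^\eps$ be its value function. The Lagrangian $L_m+m$ satisfies \eqref{L} with $W=0$ and with the potential $V+m$, which still fulfills \eqref{V}. Hence $u_m^\eps\to\bar u_m$, with an effective Hamiltonian $\oH_m$ that is nondecreasing in $m$.

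We have $0\leq L_m-L\leq(W-m)_+$ and $u^\eps\leq u_m^\eps\leq u_1^\eps$. Let $g$ be Lipschitz. By \eqref{animal} with $m=1$ and Young's inequality, the $1$-optimal controls for $u^\eps$ have energy bounded independently of $\eps$. Using \eqref{animal} again,
\[
\limsup_{\eps\to0}\ \sup_{|x|\leq K,\,-K\leq t\leq T}|u_m^\eps-u^\eps|\leq C\eta_m\ ,
\]
with $C$ independent of $m$. For $g(x)=p\cdot x$, \eqref{animal} with $m=1$ also gives $\liminf_{\eps\to0}S^\eps_{0,1}g(0)\geq-C(|p|^\gamma+1)$. Therefore $\oH_m(p)\leq C(|p|^\gamma+1)$ for all $m$. The convex functions $\oH_m$ thus converge locally uniformly to a convex function $\oH$ with the stated growth. By stability $\bar u_m\to\bar u$ locally uniformly, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{ldp}]
Take $Z=B$ and $L=\frac12|v-b|^2$. Then \eqref{L} holds with $\gamma=2$ and $V=W=|b|^2$. Condition (W) implies $\EE W_0^{d+1}<\infty$. This gives \eqref{V} and, by the Borel-Cantelli lemma, at most linear growth of $b$. The Bou\'e-Dupuis formula \cite{BoD}, with the additional drift $\alpha_r-b^\eps(X_r,r)$, yields for bounded Lipschitz $g$
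\[
-\eps\log\bE\exp\big(-g(\eps Y_{1/\eps})/\eps\big)=S^\eps_{0,1}g(0)\ .
\]
By Theorem \ref{main}, the right-hand side tends to $\min(g+\overline L)$. This Laplace principle implies the large deviation principle with rate function $\overline L$, see \cite[Section 1.2]{DE}.
\end{proof}

\section{Optimality of the integrability condition}\label{sec;opt}
The counterexample is made of rare traps that every trajectory pays much to leave. In case (B) we regard functions on $\R^D=\R^d$ as time-independent functions on $\R^{d+1}$.

\begin{proof}[Proof of Theorem \ref{sharp}]
\textit{Step 1. The traps}. For $j\geq0$ let
\[
P_j=\min\{P(2^j),2^{-jq}\}\ ,\qquad e_j=(2^{jq}P_j)^{1/D}\ ,\qquad t_j=2^{-j}e_j\ ,\qquad w_j=2^{-j/\gamma}e_j\ .
\]
The $P_j$ are positive and decrease to zero, $e_j\leq1$, and $\sum e_j=\infty$. Moreover $t_j\leq\rho\,t_{j-1}$, where $\rho=2^{q/D-1}<1$.

Group the indices $j\geq1$ according to the interval $(2^{-l-1},2^{-l}]$ that contains $P_j$. Let $J$ consist of the last index of each nonempty group. If $j^*$ is the last index in the group of $j$, then $e_j\leq2\cdot2^{-(j^*-j)q/D}e_{j^*}$. It follows that
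\[
E_N:=\sum_{j\in J,\ j\leq N}e_j\to\infty\ ,\qquad\sum_{j\in J,\ j\geq i}P_j\leq4P_i\ .
\]
Let $\mathcal C_j=\{|y|\leq2w_j,\ |r|\leq t_j\}$ in case (A), and $\mathcal C_j=\{|y|\leq2w_j\}$ in case (B). In both cases the volume of $\mathcal C_j\subset\R^D$ is a constant times $P_j$. Choose smooth functions $\mathbf 1_{\mathcal C_j}\leq\chi_j\leq\mathbf 1_{2\mathcal C_j}$, and set
\[
U_N=\sum_{j\in J,\ j\leq N}2^{j-1}\chi_j\ .
\]
This function is supported in $[-4,4]^D$. Given $\lambda\geq0$, let $i\geq1$ be the least integer with $\lambda<2^i$. The terms with $j<i$ add up to at most $\lambda$. Hence, with $C_0$ independent of $N$,
\begin{equation}\label{tail}
|\{U_N>\lambda\}|\leq\sum_{j\in J,\ j\geq i}|2\mathcal C_j|\leq C_0P_i\leq C_0P(\lambda)\ .
\end{equation}

\textit{Step 2. The cost of leaving a trap}. Let $\xi$ be absolutely continuous on $[0,1]$ with $\xi_0=0$, and let $\zeta$ be a Borel path with $\sup|\zeta|\leq\min_{j\leq N}w_j$. We claim that
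\begin{equation}\label{trap}
\int_0^1\big[|\dot\xi_r|^{\gamma'}+U_N(\xi_r+\zeta_r,r)\big]\,dr\geq c\,E_N\ ,
\end{equation}
with $c>0$ independent of $N$. Take $j\in J$ with $j\leq N$. If $|\xi|\leq w_j$ on $[0,t_j]$, the $j$-th term of $U_N$ contributes at least $2^{j-1}t_j=e_j/2$. Otherwise $\int_0^{t_j}|\dot\xi|\geq w_j$, and then
\[
\frac1r\int_0^r|\dot\xi|\geq\rho\,2^{j/\gamma'}\qquad\text{ for }r\in(t_j,t_j/\rho)\subset(t_j,t_{j-1})\ .
\]
The integral over this interval of the $\gamma'$-th power of the left-hand side is at least $\rho^{\gamma'}(\rho^{-1}-1)e_j$. These intervals are disjoint subsets of $(0,1)$. Thus \eqref{trap} follows from Hardy's inequality
\[
\int_0^1\Big(\frac1r\int_0^r|\dot\xi|\Big)^{\gamma'}dr\leq\gamma^{\gamma'}\int_0^1|\dot\xi|^{\gamma'}dr\ .
\]

\textit{Step 3. The environment}. For $k\geq1$ let $b_k=C_12^k$, with $C_1>8$ so large that $C_0\sum_kb_k^{-D}\leq1$. Choose $N(k)$ with $E_{N(k)}\geq k^2b_k$. By \eqref{noise} we can choose $s_k\geq\max\{1,\mathrm{Lip}(U_{N(k)})\}$ such that
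\begin{equation}\label{quiet}
\sup_{r\leq1}|Z_r^{1/s_k}|\leq\min_{j\leq N(k)}w_j\qquad\text{ with probability at least }\tfrac12\ .
\end{equation}
We also arrange that the numbers $1/(s_kb_k)$ are rationally independent.

Let $V_k$ be the $s_kb_k\Z^D$-periodic extension of $U_{N(k)}(\cdot/s_k)$. It is $1$-Lipschitz. Let $\Omega=\prod_k\R^D/(s_kb_k\Z^D)$, with the Haar measure and the diagonal action by translations. By rational independence no nontrivial character is invariant, so the action is ergodic. Define
\[
V(z,\omega)=\sup_kV_k(\omega_k+z)\ .
\]
By \eqref{tail}, $\PP(V_k(\omega_k)>\lambda)\leq C_0b_k^{-D}P(\lambda)$. Summing over $k$ gives (i). With $\lambda=0$, the Borel-Cantelli lemma shows that $V(0)$ is almost surely finite. Hence $V$ is finite and $1$-Lipschitz on an invariant set of probability one, to which we restrict.

\textit{Step 4. Divergence}. Let $\eps_k=1/(ks_kb_k)$. The centers of the traps of $V_k(\omega_k+\cdot/\eps_k)$ form a translate of $k^{-1}\Z^D$. For large $k$, the set $O$ therefore contains a point $(x_k,t_k)$ that lies at such a center and satisfies $t_k+\eps_ks_k\leq T$. For any control from this point, keep only the cost on $[t_k,t_k+\eps_ks_k]$, replace $V$ by $V_k$, and rescale space and time by the factor $\eps_ks_k=1/(kb_k)$. The noise becomes $Z^{1/s_k}$. By \eqref{trap} and \eqref{quiet},
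\[
u^{\eps_k}(x_k,t_k)\geq\frac1{kb_k}\cdot\frac c2\,E_{N(k)}\geq\frac c2\,k\ .
\]
This proves (ii).
\end{proof}

\begin{rem}
The last estimate was proved for the value function of the smooth periodic potential $V_k\leq V$. That function is a bounded viscosity subsolution of the equation with potential $V$. The counterexample therefore does not depend on the definition \eqref{value}: it applies to any solution that lies above the bounded subsolutions.
\end{rem}

\begin{rem}
We used that the diffusion has constant coefficients when we perturbed trajectories while keeping the same noise. We do not treat the random diffusion matrices allowed in \cite{AT,JST}. Also, no optimality is claimed for (W), and for static media Theorem \ref{sharp} gives only the necessity of the Lorentz condition in case (B).
\end{rem}

\end{document}
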